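\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\title{Equivariant blow-Nash equivalence has no moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jac}{\operatorname{jac}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\smallskip}

\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group act linearly on $\R^d$. We prove that a Nash family of invariant germs, with arbitrary singularities, contains only finitely many equivariant blow-Nash types. We also show that every invariant analytic germ is equivariantly arc-analytically equivalent to an invariant Nash germ, and we obtain an equivariant version of the real Whitney fibering theorem of Parusi\'nski and P\u aunescu. The main tool is a lifting theorem for arc-wise analytic isotopies of orbit spaces. The finiteness fails for the non-compact reductive group $\R^*$.
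\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Keywords: Nash germs, group action, blow-Nash equivalence, arc-analytic maps, orbit spaces, Zariski equisingularity.\\ {\it Mathematics Subject Classification:} 14B05, 14P20, 32S15, 57S15.}}

\section{Introduction}

An equivalence relation on real analytic germs is useful for classification when it has fine invariants and no continuous moduli. T.-C.~Kuo introduced the blow-analytic equivalence with the second property in view, and proved it for families of isolated singularities (\cite{Kuo}). G.~Fichou did the same for the blow-Nash equivalence of Nash germs (\cite{Fic1}, \cite{Fic2}). Fine invariants are provided by the zeta functions of \cite{KP}, \cite{Fic1} and \cite{Cam}. Non-isolated singularities resisted much longer. They were treated by A.~Parusi\'nski and L.~P\u aunescu in their proof of the Whitney fibering conjecture (\cite{PP}). Their result applies to the blow-Nash equivalence through its description by arc-analytic homeomorphisms, due to J.-B.~Campesato (\cite{Cam}).

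For germs invariant under a finite group, F.~Priziac defined an equivariant blow-Nash equivalence and constructed equivariant zeta functions (\cite{Pri1}), which he applied to simple invariant germs (\cite{Pri2}). These results serve to tell germs apart. They leave open whether the equivariant classification has moduli. The method of \cite{PP} does not answer this question, because it treats the coordinates one at a time, and a representation has in general no invariant flag. One cannot average the resulting trivialization either, since an average of homeomorphisms need not be injective or preserve the function.

In this paper we prove that there are no moduli, for every compact Lie group $G$, in every dimension and with no hypothesis on the singularities. The parameter space of a Nash family of invariant germs splits into finitely many pieces along which the family is locally $G$-blow-Nash trivial (Theorem \ref{main}). In particular, the invariant polynomials of bounded degree fall into finitely many classes. We use the equivariant form of Campesato's definition, which includes the condition on the jacobian determinant. Remark \ref{compare} compares it with the definition of \cite{Pri1}.

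Two further results follow. Every invariant analytic germ has an invariant Nash model (Theorem \ref{model}), so that all the invariant analytic germs on a representation form only countably many classes. Invariant semialgebraic sets have invariant stratifications which are equivariantly arc-wise analytically trivial along the strata (Theorem \ref{strat}). Compactness cannot be weakened to reductivity: for $G=\R^*$ there are moduli already among quartics in four variables (Example \ref{noncompact}).

The new ingredient is Theorem \ref{lift}. It lifts to the representation any arc-wise analytic isotopy of the orbit space which preserves the distances to the singular strata up to bounded factors. The lift sends a point to the nearest point of the prescribed orbit. This rule is equivariant and semialgebraic. The work lies in showing that the nearest point is unique and depends analytically on arcs, even where the orbits collapse at several different rates.

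Isotopies of orbit spaces were lifted by R.~Palais in the topological category (\cite{Pal}) and by G.~Schwarz in the smooth one (\cite{Sch}). Equivariant semialgebraic triviality is due to D.~H.~Park and D.~Y.~Suh (\cite{PS}). None of these results gives arc-analytic lifts of the non-smooth isotopies needed here. Our induction on slice representations follows the scheme used in \cite{AKLM} and \cite{PR} to lift curves, and in \cite{Rai} to lift maps after local blowings-up. In the opposite direction, equivariant arc-analytic maps are shown to descend to quotients in \cite{Pri3}. Nearest points of orbits have been studied for other purposes in \cite{Qad}. On the orbit space we use the theorem of \cite{PP}, and the approximation method of \cite{Mos} and \cite{BPR}.

Section \ref{secdef} contains the definitions. The lifting theorem is proved in section \ref{seclift}. In section \ref{sectriv} we deduce a criterion for equivariant triviality, and in section \ref{secmain} we prove the main theorems. We end with examples.

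\section{Equivariant blow-Nash equivalence} \label{secdef}

Let $G$ be a compact Lie group, possibly finite, acting linearly on $V=\R^d$, $d\geq1$. We may assume that $G$ is a closed subgroup of $O(d)$, hence a real algebraic group. All $G$-modules are orthogonal and of finite dimension.

Subanalytic means globally subanalytic. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C>0$, and $a\asymp b$ if $a\lesssim b\lesssim a$. A map is arc-analytic if it sends analytic arcs to analytic arcs (\cite{Kur}).

\begin{de} \label{defeq}
Two invariant analytic germs $f,f':(V,0)\to(\R,0)$ are $G$-arc-analytically equivalent if $f=f'\circ\phi$, where $\phi:(V,0)\to(V,0)$ is an equivariant subanalytic homeomorphism such that
\begin{itemize}
\item $\phi$ and $\phi^{-1}$ are arc-analytic,
\item $|\jac\phi|\asymp1$ on a dense open set.
\end{itemize}
If $f$ and $f'$ are Nash and $\phi$ can be chosen semialgebraic, they are $G$-blow-Nash equivalent.
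\end{de}

Both are equivalence relations.

\begin{rem} \label{compare}
For the trivial group, the second relation is the blow-Nash equivalence via a blow-Nash isomorphism (\cite{Cam}, section 7).

For any $G$, a semialgebraic $\phi$ as above is induced by equivariant modifications. Indeed, let $\phi$ be defined on a ball $U$, and take an equivariant resolution of the Zariski closure of its graph. Over $U$, consider the connected components in which some open set is mapped into the graph. They are entirely mapped into it, because $\phi$ is arc-analytic and two points of a component lie on an analytic arc. Their union is a Nash $G$-manifold $M$ with two equivariant, proper, generically one-to-one Nash maps $\sigma:M\to U$ and $\sigma':M\to\phi(U)$, such that $\sigma'=\phi\circ\sigma$ and $|\jac\sigma|\asymp|\jac\sigma'|$.

The definition of \cite{Pri1} puts further conditions on the modifications. For instance, they must be isomorphisms outside the zero set of the germ. We do not impose these conditions, and we make no claim about the finer relation they define.
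\end{rem}

For families we use the following notions, taken from \cite{PP}.

\begin{de} \label{defiso}
Let $X\subset\R^m$ be a closed semialgebraic set containing $0$. An arc-wise analytic isotopy of $(X,0)$ is a family of maps $\psi_t:U\to X$, where $U$ is an open neighbourhood of $0$ in $X$ and $t$ runs over a ball $B$ with center $t_0$, such that
\begin{enumerate}
\item $\psi_{t_0}$ is the identity and $\psi_t(0)=0$,
\item $(t,z)\mapsto(t,\psi_t(z))$ is a subanalytic homeomorphism onto an open subset of $B\times X$, with arc-analytic inverse,
\item $\psi_t(z(s))$ is analytic in $(t,s)$ for every analytic arc $z(s)$ in $U$.
\end{enumerate}
A function $b(t,z)$ is regular on a subset $Z$ of $X$ if $|b(t,\psi_t(z))|\asymp|b(t_0,z)|$ for $(t,z)\in B\times Z$ near $(t_0,0)$. It is regular if it is regular on $X$.
\end{de}

We will simply say ``isotopy'', and we shrink $B$ and $U$ freely. A continuous regular function has constant sign, positive, negative or zero, along each trajectory $t\mapsto(t,\psi_t(z))$.

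\section{Lifting isotopies of orbit spaces} \label{seclift}

\subsection{Orbit spaces and slices} \label{slices}

Choose generators $p_2,\ldots,p_n$ of the algebra $A=\R[V]^G$, vanishing at $0$. The index $1$ is kept for later use. The map $\pi=(p_2,\ldots,p_n):V\to\R^{n-1}$ is proper and identifies $V/G$ with the closed semialgebraic set $\pi(V)$. Every invariant analytic germ at $0$ is an analytic function of $\pi$ (\cite{Lu}).

The size $\kappa(H)$ of a compact Lie group $H$ is the pair formed by its dimension and its number of components. Sizes are well ordered lexicographically, and a proper closed subgroup has smaller size. For a $G$-module $W$ and $\kappa\leq\kappa(G)$, put
$$S_\kappa(W):=\{y\in W~|~\kappa(G_y)\geq\kappa\}.$$
These are finitely many closed invariant semialgebraic sets, stable under scalar multiplication, and $S_{\kappa(G)}(W)=W^G$. The distance to $S_\kappa(V)$ induces a continuous semialgebraic function $\rho_\kappa$ on $\pi(V)$.

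A family of orbits $O_\tau\subset W$ is called analytic if the value on $O_\tau$ of each invariant polynomial is analytic in $\tau$.

Let $y_0\in W$ have stabilizer $H$. Let $N$ be the normal space to $Gy_0$ at $y_0$, and let $\mathfrak m$ be an $H$-invariant complement to $\mathfrak h$ in the Lie algebra $\mathfrak g$. We use the slice theorem in the following form (see \cite{PR}, section 2).
\begin{itemize}
\item The map $(\xi,w)\mapsto\exp(\xi)(y_0+w)$ is an analytic chart $(\mathfrak m\times N,0)\to(W,y_0)$. For small $w$, the stabilizer of $y_0+w$ is $H_w$.
\item An orbit $O$ close to $Gy_0$ meets a small ball of $y_0+N$ centered at $y_0$ in $y_0+O'$, where $O'$ is a single $H$-orbit.
\item Near $0$, each $H$-invariant polynomial in $w\in N$ is an analytic function of finitely many $G$-invariant polynomials in $y_0+w$.
\end{itemize}
Thus an analytic family $O_\tau$ through $Gy_0$ gives an analytic family $O'_\tau$. For $\kappa\leq\kappa(H)$, the set $S_\kappa(W)$ is $\mathfrak m\times S_\kappa(N)$ in the chart, so that
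\begin{equation} \label{distslice}
\dist(O,S_\kappa(W))\asymp\dist(O',S_\kappa(N)).
\end{equation}

\subsection{The lifting theorem}

\begin{theo} \label{lift}
Let $\psi$ be an isotopy of $(\pi(V),0)$ for which all the functions $\rho_\kappa$ are regular. For $(t,x)$ near $(t_0,0)$, the orbit $\pi^{-1}(\psi_t(\pi(x)))$ has a unique point $\phi_t(x)$ nearest to $x$. The maps $\phi_t$ form an equivariant isotopy of $(V,0)$, which is semialgebraic if $\psi$ is.
\end{theo}

The points of an orbit nearest to $x$ are those which maximize $\langle x,y\rangle$. For the induction, we have to allow other functions than the scalar product.

\begin{de}
Let $V$ and $W$ be $G$-modules, and let $E$ be a function on $Gx\times Gy\subset V\times W$ invariant under the diagonal action. For $c\geq0$, the pair $(x,y)$ is $c$-firm for $E$ if
$$E(x,y)-E(x,gy)\geq c\left(|x-gx|^2+|y-gy|^2\right)\quad\mbox{for all }g\in G.$$
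\end{de}

This condition is closed and invariant under the diagonal action. It is symmetric in $x$ and $y$, since $E(x,gy)=E(g^{-1}x,y)$. If $c>0$, it implies that $y$ is the only maximum point of $E(x,\cdot)$ on $Gy$, and that $x$ is the only maximum point of $E(\cdot,y)$ on $Gx$. It then also implies $G_x=G_y$, because the left-hand side vanishes whenever $g$ fixes $x$ or $y$.

\begin{prop} \label{key}
Let $V$ and $W$ be $G$-modules and let $\tau=(t,s)\in(\R^l\times\R,0)$, $l\geq0$. Consider an analytic arc $x(s)$ in $V$, an analytic family of orbits $O_\tau$ in $W$, and a function $E_\tau(x,y)$, analytic near $\{0\}\times Gx(0)\times O_0$ and invariant under the diagonal action. Assume that
\begin{enumerate}
\item[(a)] $\dist(O_{t,s},S_\kappa(W))\asymp\dist(O_{0,s},S_\kappa(W))$ for $s\neq0$ and all $\kappa\leq\kappa(G)$,
\item[(b)] there is $c>0$ such that, for all small $s\neq0$, some pair $(x(s),y_s)$ with $y_s\in O_{0,s}$ is $c$-firm for $E_{0,s}$.
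\end{enumerate}
Then there exist $c'>0$ and an analytic germ $y(\tau)\in O_\tau$ such that $(x(s),y(\tau))$ is $c'$-firm for $E_\tau$ for all small $\tau$.
\end{prop}

We first deduce the theorem, then prove the proposition.

\begin{proof}[Proof of Theorem \ref{lift}]
We take $E(x,y)=\langle x,y\rangle$ and write $O(t,x):=\pi^{-1}(\psi_t(\pi(x)))$.

\step{(i) A uniform constant}

Let $c(t,x)$ be the largest $c\in[0,1]$ such that $(x,y)$ is $c$-firm for some $y\in O(t,x)$. This function is subanalytic. We claim that it is bounded below by a positive constant near $(t_0,0)$.

Otherwise, curve selection gives an analytic arc $(t(s),x(s))$ through $(t_0,0)$ along which $c$ tends to $0$ as $s\to0^+$. The family $O(t,x(s))$ is analytic. It satisfies (a) at $t=t_0$ because the $\rho_\kappa$ are regular. It satisfies (b) at $t=t_0$ with $y_s=x(s)$ and the constant $\frac14$, because $\langle x,x-gx\rangle=\frac12|x-gx|^2$. Proposition \ref{key} gives $c(t,x(s))\geq c'>0$ for all $(t,s)$ near $(t_0,0)$, a contradiction.

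We shrink the domain so that this bound and the regularity inequalities hold on all of it.

\step{(ii) The lift is a homeomorphism}

By (i), the point $\phi_t(x)$ is well defined, and $x$ is in turn the only point of its orbit nearest to $\phi_t(x)$. Uniqueness makes $\phi_t$ equivariant. Hence $(t,x)\mapsto(t,\phi_t(x))$ is a bijection onto the open set lying over the image of $(t,z)\mapsto(t,\psi_t(z))$. It is continuous, as is its inverse, because $\pi$ is proper and firmness with a fixed constant is a closed condition. Its definition shows that it is subanalytic, and semialgebraic if $\psi$ is. Clearly $\phi_{t_0}$ is the identity and $\phi_t(0)=0$.

\step{(iii) Analyticity on arcs}

Let $x(s)$ be any analytic arc in the domain, and let $t_1\in B$. The family $O(t,x(s))$ satisfies (a) at $t=t_1$, and it satisfies (b) there by (i). By Proposition \ref{key} and uniqueness, $\phi_t(x(s))$ is analytic near $(t_1,0)$.

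Finally, let $(t(s),y(s))$ be an analytic arc in the image. The orbits $\pi^{-1}(\psi_{t(s)}^{-1}(\pi(y(s))))$ form an analytic family. We apply Proposition \ref{key} with $l=0$ and the roles of $x$ and $y$ exchanged. Condition (a) is empty and (b) holds by (i). Therefore $\phi_{t(s)}^{-1}(y(s))$ is analytic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We argue by induction on the size of $G$.

\step{(i) Removing the fixed vectors}

The projections of $x(s)$ to $V^G$ and of $O_\tau$ to $W^G$ are points which depend analytically on $\tau$. Substituting them in $E_\tau$, we can replace $V$ and $W$ by the orthogonal complements of $V^G$ and $W^G$. This affects neither (a) nor firmness. So we assume $V^G=0$ and $W^G=0$. Let $r(\tau)$ be the norm of the points of $O_\tau$. For $\kappa=\kappa(G)$, condition (a) reads $r(t,s)\asymp r(0,s)$.

\step{(ii) Rescaling}

Let $a$ be the smaller of the orders at $s=0$ of $|x(s)|$ and $r(0,s)$. It is an integer or $\infty$, as the squares of these functions are analytic and non-negative. If $a=\infty$, then $x(s)=0$ and $O_\tau=\{0\}$, and we take $y(\tau)=0$. This covers the trivial group.

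Suppose $0<a<\infty$. A homogeneous invariant polynomial of degree $e$ is $O(|s|^{ae})$ on $O_\tau$, so its value is divisible by $s^{ae}$. The image of the orbit map of $W$ being closed, the orbits $s^{-a}O_\tau$ extend across $s=0$ to an analytic family. This family satisfies (a). The arc $s^{-a}x(s)$ is analytic too. Put
$$\widetilde E_\tau(x,y):=s^{-2a}\left(E_\tau(s^ax,s^ay)-E_\tau(s^ax,0)-E_\tau(0,s^ay)+E_\tau(0,0)\right).$$
This function is invariant, and analytic for bounded $(x,y)$ and small $\tau$. Its last three terms do not change when $y$ is replaced by $gy$. So, for $s\neq0$, a pair $(x,y)$ is $c$-firm for $\widetilde E_\tau$ if and only if $(s^ax,s^ay)$ is $c$-firm for $E_\tau$. A solution of the rescaled problem, multiplied by $s^a$, solves the original one. We may therefore assume $a=0$.

\step{(iii) Passing to slices}

Let $x_0=x(0)$, and let $y_0\in O_0$ be a limit point of the $y_s$ as $s\to0$. The pair $(x_0,y_0)$ is $c$-firm for $E_0$. Hence $x_0$ and $y_0$ have the same stabilizer $H$. One of them is non-zero, so $H\neq G$. Moreover, $y_0$ is the only maximum point of $E_0(x_0,\cdot)$ on $O_0$, so $y_s$ tends to $y_0$.

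Let $N\subset V$ and $N'\subset W$ be the normal spaces to the orbits at $x_0$ and $y_0$, and let $\mathfrak m$ be as in subsection \ref{slices}. Acting on $x(s)$ and $y_s$ by an analytic arc of $G$ through the identity, we may assume $x(s)=x_0+v(s)$ with $v(s)\in N$. Let $O'_\tau\subset N'$ be the analytic family of $H$-orbits cut out by $O_\tau$. It satisfies (a) by (\ref{distslice}).

For small $\xi\in\mathfrak m$, firmness gives
$$E_0(x_0,y_0)-E_0(x_0,\exp(\xi)y_0)\gtrsim|\xi|^2.$$
So the function $\xi\mapsto E_\tau(x_0+v,\exp(\xi)(y_0+w))$ has negative definite Hessian on a fixed ball of $\mathfrak m$, for all small $\tau$, $v\in N$ and $w\in N'$. By the implicit function theorem it has a unique maximum point $\Xi_\tau(v,w)$ in this ball, analytic in $(\tau,v,w)$. By uniqueness,
$$\Xi_\tau(hv,hw)=\mathrm{Ad}_h\,\Xi_\tau(v,w)\quad\mbox{for }h\in H.$$
The maximum value $E'_\tau(v,w)$ is thus analytic and invariant under the diagonal action of $H$.

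\step{(iv) Comparing firmness for $G$ and for $H$}

Let $v$ and $w$ be small, and put
$$x=x_0+v,\qquad\xi_1=\Xi_\tau(v,w),\qquad y=\exp(\xi_1)(y_0+w).$$
Each $g$ in a fixed small neighbourhood $\Omega$ of $H$ can be written $g=\exp(\xi)\,h\exp(-\xi_1)$ with $h\in H$ and $\xi\in\mathfrak m$ small. Put $\xi_2=\Xi_\tau(v,hw)$. We have $gy=\exp(\xi)(y_0+hw)$ and
$$|x-gx|=\left|\exp(-\xi)(x_0+v)-\exp(-\mathrm{Ad}_h\xi_1)(x_0+hv)\right|.$$
Reading these in the slice charts, we get
$$|y-gy|\asymp|\xi-\xi_1|+|w-hw|,\qquad|x-gx|\asymp|\xi-\mathrm{Ad}_h\xi_1|+|v-hv|.$$
Since $\Xi_\tau$ is Lipschitz and equivariant, $|\xi_1-\xi_2|\lesssim|w-hw|$ and $|\mathrm{Ad}_h\xi_1-\xi_2|\lesssim|v-hv|$. Consequently
\begin{equation} \label{cmp1}
|x-gx|^2+|y-gy|^2\asymp|v-hv|^2+|w-hw|^2+|\xi-\xi_2|^2.
\end{equation}
On the other hand, the Hessian in $\xi$ being negative definite,
\begin{equation} \label{cmp2}
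E_\tau(x,y)-E_\tau(x,gy)=E'_\tau(v,w)-E'_\tau(v,hw)+Q,\qquad Q\asymp|\xi-\xi_2|^2.
\end{equation}
All the constants are independent of $\tau$, $v$, $w$, $h$ and $\xi$.

\step{(v) End of the induction}

For small $s\neq0$, the point $y_s$ is a maximum point close to $y_0$. Hence $y_s=\exp(\Xi_{0,s}(v(s),w_s))(y_0+w_s)$ for some $w_s\in O'_{0,s}$. Taking $\xi=\xi_2$ in (\ref{cmp1}) and (\ref{cmp2}), we see that the pairs $(v(s),w_s)$ satisfy (b) for $H$ and $E'$.

The induction hypothesis gives an analytic germ $w(\tau)\in O'_\tau$ such that $(v(s),w(\tau))$ is firm for $E'_\tau$ with a uniform positive constant. Put
$$y(\tau):=\exp\left(\Xi_\tau(v(s),w(\tau))\right)(y_0+w(\tau))\in O_\tau.$$
This germ is analytic. For $g\in\Omega$, the required inequality follows from (\ref{cmp1}) and (\ref{cmp2}). For $g\notin\Omega$, the difference $E_\tau(x(s),y(\tau))-E_\tau(x(s),gy(\tau))$ is bounded below by a positive constant at $\tau=0$, hence for small $\tau$, and the inequality holds as well.
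\end{proof}

\section{A criterion for equivariant triviality} \label{sectriv}

\subsection{Regular functions}

The first part of the next lemma is a variant of a result in section 1 of \cite{PP}.

\begin{lem} \label{regular}
\begin{enumerate}
\item Consider an isotopy $\psi$ of $(\R^m,0)$, a subanalytic set $Z$ and analytic germs $b(t,z)$, $b'(t,z)$. If $bb'$ is regular on $Z$ and has no zero on $\{t_0\}\times Z$, then $b$ is regular on $Z$. In particular, if an analytic germ is regular and is not identically zero for $t=t_0$, its divisors are regular.
\item Let $\rho\geq0$ be a continuous semialgebraic function on a closed semialgebraic set $X\subset\R^m$ containing $0$. There is a finite set of non-zero polynomials such that any isotopy of $(\R^m,0)$ for which they are regular preserves $X$ and its complement, and makes $\rho$ regular on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $b$ is not regular on $Z$, there is an analytic arc $(t(s),z(s))$ through $(t_0,0)$, with $z(s)\in Z$ for $s>0$, along which $|b(t,\psi_t(z))/b(t_0,z)|$ tends to $0$ or $\infty$. The analytic germ $(bb')(t,\psi_t(z(s)))$ is comparable to a power of $s$ for $s>0$, so it is a power of $s$ times a unit. The same then holds for its factor $b(t,\psi_t(z(s)))$, a contradiction. For the last assertion, take for $Z$ the complement of the zero set and extend the inequalities by continuity.

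2. Partition $X$ into finitely many semialgebraic sets $C$, on each of which either $\rho=0$, or $\rho>0$ and $\sum_ia_i\rho^i=0$ for polynomials $a_i$ without common zero on $C$. Take the non-zero $a_i$, and polynomials whose signs describe the sets $C$. The isotopy preserves these signs, hence each $C$ and the complement of $X$.

Let $z\in C$ with $\rho(z)>0$. In a vanishing sum with a bounded number of terms, the two largest terms have comparable absolute values. The $a_i$ being regular, $\log\rho(\psi_t(z))$ is therefore at a bounded distance from one of the numbers
$$\frac{\log|a_i(z)|-\log|a_j(z)|}{j-i},\qquad i<j,\quad a_i(z)a_j(z)\neq0.$$
So the connected set $\{\log\rho(\psi_t(z))~|~t\in B\}$ is covered by a bounded number of intervals of bounded length. Its diameter is thus bounded independently of $z$.
\end{proof}

We now fix some data attached to the representation. Let $k=\dim A=\dim\pi(V)$, so that $d-k$ is the largest dimension of an orbit.
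\begin{itemize}
\item Equip $\mathfrak g$ with an invariant scalar product. Let $\nu(x)\geq0$ be the square root of the sum of the squares of the minors of order $d-k$ of the map $\xi\mapsto\xi x$, in orthonormal bases. For finite $G$ we have $\nu=1$.
\item Choose algebraically independent $q_1,\ldots,q_k\in A$ and put $\omega=dq_1\wedge\cdots\wedge dq_k$.
\item As the $p_j$ are algebraic over $\R(q_1,\ldots,q_k)$, there is a non-zero $\delta_0\in A$ with $\delta_0\,dp_j\in\sum_iA\,dq_i$ for all $j$.
\end{itemize}
Let $u'=(u_2,\ldots,u_n)$ be the coordinates of $\R^{n-1}$, and let $\mathfrak a\subset\R[u']$ be the ideal of the relations between the $p_j$. Let $\mathcal P_0\subset\R[u']$ consist of the polynomials given by Lemma \ref{regular} for the functions $\rho_\kappa$ on $\pi(V)$, and of polynomials representing the non-zero invariants $\nu^2$, $\|\omega\|^2$ and $\delta_0$.

\subsection{Zariski systems}

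Consider a family of invariant germs $f_t(x)=F(t,\pi(x))$, where $F(t,u')$ is analytic near $(t_0,0)$ and $F(t,0)=0$. As in \cite{BPR} and \cite{PP}, we add a first coordinate $u_1$ for the value of the function. We write $u=(u_1,u')$ and $u^i=(u_1,\ldots,u_i)$.

A Weierstrass polynomial in $u_i$ is a monic polynomial of positive degree whose other coefficients are analytic in $(t,u^{i-1})$ and vanish for $u^{i-1}=0$. The generalized discriminants of a monic polynomial are universal polynomials in its coefficients. The first one which is not identically zero is, up to a non-zero constant, the discriminant of the square-free part (see the appendix of \cite{Par}).

\begin{de} \label{defzar}
Let $\mathcal P\supset\mathcal P_0$ be a finite set of non-zero polynomials in $(t,u')$. A Zariski system for $(F,\mathcal P)$ consists of Weierstrass polynomials $F_i(t,u^i)$ in $u_i$ for $2\leq i\leq n$, and monic polynomials $P_j(t,u^k;\cdot)$ with analytic coefficients for $k<j\leq n$, such that, with $F_1=1$ and for some integer $e$,
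\begin{enumerate}
\item[(Z1)] $u_1-F$ and the elements of $\mathcal P$ divide $u_1^eF_n$,
\item[(Z2)] for $2\leq i\leq n$, the first non-zero generalized discriminant of $F_i$ divides $u_1^eF_{i-1}$,
\item[(Z3)] for $k<j\leq n$, the germ $P_j(t,u^k;u_j)$ lies in the ideal $(\mathfrak a,u_1-F)$, and the discriminant $\delta_j$ of $P_j$ divides $u_1^eF_k$.
\end{enumerate}
\end{de}

Condition (Z2) is Zariski equisingularity, in its version for functions. Condition (Z3) will control the jacobian determinant. We use the main theorem of section 3 of \cite{PP}, in the variant given there which allows powers of the first coordinate (see also \cite{Par}).

\begin{theo}[Parusi\'nski--P\u aunescu] \label{PP}
Let $F_2,\ldots,F_n$ be Weierstrass polynomials satisfying (Z2). There is an isotopy of $(\R^n,0)$ of the form
$$\Psi_t(u)=\left(u_1,\Psi_2(t,u^2),\ldots,\Psi_n(t,u^n)\right)$$
for which all the $F_i$ are regular, and such that each $\Psi_i$ is bi-Lipschitz in $u_i$ with constants independent of $(t,u^{i-1})$. It is semialgebraic if the $F_i$ are Nash.
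\end{theo}

Regularity is stated in \cite{PP} for $F_n$. It holds for each $F_i$ because the first $i$ components of $\Psi$ are, by construction, the isotopy attached to $F_2,\ldots,F_i$. Each component is given by a semialgebraic formula in the roots of the $F_i$, which gives the last assertion.

\begin{prop} \label{criterion}
Assume that $(F,\mathcal P)$ has a Zariski system. Then there is an equivariant isotopy $\phi$ of $(V,0)$ such that
\begin{enumerate}
\item $f_t\circ\phi_t=f_{t_0}$,
\item for $P\in\mathcal P$, the sign of $P(t,\pi(\phi_t(x)))$ does not depend on $t$,
\item $|\jac\phi_t|\asymp1$ on a dense open set, uniformly in $t$.
\end{enumerate}
It is semialgebraic if $F$ and the system are Nash.
\end{prop}

\begin{proof}
We construct an isotopy of the orbit space, lift it, and then compute the jacobian determinant.

\step{(i) Construction}

Let $\Psi$ be given by Theorem \ref{PP}. By Lemma \ref{regular}, the germs $u_1-F$ and $\delta_j$ and the elements of $\mathcal P$ are regular. In particular $\Psi_t$ carries the graph of $F(t_0,\cdot)$ onto the graph of $F(t,\cdot)$ near the origin. Projecting these graphs to $\R^{n-1}$, we obtain an isotopy $\psi$ of $(\R^{n-1},0)$ for which the elements of $\mathcal P$ are regular. As $\Psi_t$ preserves $u_1$, we have $F(t,\psi_t(u'))=F(t_0,u')$.

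By the choice of $\mathcal P_0$, the isotopy $\psi$ restricts to $\pi(V)$ and the $\rho_\kappa$ are regular. Theorem \ref{lift} provides $\phi$, which satisfies 1 and 2. With $\Pi_t:=(f_t,\pi)$, we have
\begin{equation} \label{commute}
\Pi_t\circ\phi_t=\Psi_t\circ\Pi_{t_0}.
\end{equation}

\step{(ii) Comparing two forms}

Let $\Pi'_t$ consist of the first $k$ components of $\Pi_t$, and let $\omega_t$ be the pull-back by $\Pi'_t$ of $du_1\wedge\cdots\wedge du_k$. Put $\delta=\prod_{j>k}\delta_j$. In this step, functions of $(t,u)$ are restricted to $u=\Pi_t(x)$, and differentials are taken with $t$ fixed.

The image under $\Pi_t$ of a neighbourhood of $0$ has dimension $k$. By (Z3), its projection to $\R^k$ has finite fibers, so the image of $\Pi'_t$ has non-empty interior. Since $\delta(t,\cdot)$ is a non-zero analytic function of $u^k$, the function $\delta(t,\Pi'_t(x))$ is not identically zero.

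We differentiate the relations $P_j(t,u^k;u_j)=0$. As $\delta_j$ lies in the ideal generated by $P_j$ and its derivative, each $\delta\,du_j$ is a combination of $du_1,\ldots,du_k$ with coefficients analytic in $(t,u)$. Likewise each $\delta_0\,du_j$ is such a combination of $dq_1,\ldots,dq_k$. This includes $j=1$, because $u_1=F(t,u')$. Hence there are analytic germs $b(t,u)$ and $b'(t,u)$ with
$$\delta_0^k\,\omega_t=b\,\omega,\qquad\delta^k\omega=b'\,\omega_t.$$
It follows that $\omega_t$ is not identically zero, and that $bb'=(\delta\delta_0)^k$ on the image of $\Pi_t$.

Now $\delta\delta_0$ is regular. By (\ref{commute}) and Lemma \ref{regular}, the germ $b$ is regular on the part of the image of $\Pi_{t_0}$ where $\delta\delta_0\neq0$. Since $\delta_0$ and $\|\omega\|^2$ are regular as well, we obtain, on a dense open set,
\begin{equation} \label{forms}
\|\omega_t(\phi_t(x))\|\asymp\|\omega_{t_0}(x)\|.
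\end{equation}

\step{(iii) The jacobian determinant}

Let $\Psi'_t:(\R^k,0)\to(\R^k,0)$ consist of the first $k$ components of $\Psi_t$. Wherever it is differentiable, its jacobian matrix is triangular and $|\jac\Psi'_t|\asymp1$, by Theorem \ref{PP}.

Fix $t$. Subanalytic maps are differentiable on a dense open set, and $\Pi'_{t_0}$ is generically a submersion. So, for $x$ in a dense open set and $y=\phi_t(x)$, we can differentiate the relation $\Pi'_t\circ\phi_t=\Psi'_t\circ\Pi'_{t_0}$ at $x$, and $\nu(x)$, $\omega_{t_0}(x)$ and $\omega_t(y)$ are non-zero.

By equivariance, $d\phi_t$ sends $\xi x$ to $\xi y$ for $\xi\in\mathfrak g$. As $G_x=G_y$, it multiplies volumes by $\nu(y)/\nu(x)$ from $\mathfrak gx$ to $\mathfrak gy$. The differentials of $\Pi'_{t_0}$ and $\Pi'_t$ identify $V/\mathfrak gx$ and $V/\mathfrak gy$ with $\R^k$, multiplying volumes by $\|\omega_{t_0}(x)\|$ and $\|\omega_t(y)\|$. Under these identifications, $d\phi_t$ induces $d\Psi'_t$. Therefore
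$$|\jac\phi_t(x)|=\frac{\nu(y)}{\nu(x)}\cdot\frac{\|\omega_{t_0}(x)\|}{\|\omega_t(y)\|}\cdot\left|\jac\Psi'_t(\Pi'_{t_0}(x))\right|.$$
The first factor is comparable to $1$ because $\nu^2$ is regular, and the second by (\ref{forms}). This proves 3.
\end{proof}

\subsection{Existence of Zariski systems}

For a field $K\supset\R$, we denote by $K\langle u\rangle$ the ring of algebraic power series. The Weierstrass preparation and division theorems hold in it (\cite{Laf}). Definition \ref{defzar}, without the parameter $t$, makes sense in $K\langle u\rangle$ and in the ring $\R\{u\}$ of convergent series.

\begin{lem} \label{exist}
Let $R_i$ be either $K\langle u^i\rangle$ for all $i$, or $\R\{u^i\}$ for all $i$, with $K=\R$ in the second case. Let $F\in R_n$ be independent of $u_1$, with $F(0)=0$ and $F\circ\pi\neq0$. Let $\mathcal P\supset\mathcal P_0$ be a finite subset of $K[u']\setminus\{0\}$. After a real linear change of the coordinates $u'$, the pair $(F,\mathcal P)$ has a Zariski system with coefficients in the rings $R_i$.
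\end{lem}

\begin{proof}
The completion of $C:=R_n/(\mathfrak a,u_1-F)$ is the completion of the graded algebra $K\otimes A$, which is a subring of $K[[x]]$. So $C$ is a domain of dimension $k$, and $C/u_1C$ has dimension $k-1$.

We construct non-zero series $D_i\in R_i$ by descending induction. Let $D_n$ be the product of $u_1-F$ and the elements of $\mathcal P$. Given $D_i$ with $i\geq2$, remove from it the largest power of $u_1$, and call the result $D'_i$. After a generic real linear change of $u_2,\ldots,u_i$, the series $D'_i$ does not vanish identically on the $u_i$-axis. This change does not alter the form of the polynomials already constructed. Let $F_i$ be the Weierstrass polynomial of $u_iD'_i$, and let $D_{i-1}$ be its first non-zero generalized discriminant. The last series $D_1$ is a power of $u_1$ times a unit. This gives (Z1) and (Z2).

To obtain (Z3), we make two additions. First, for $i>k$, suppose that $C$ is finite over $R_i$. Since $k-1<i-1$, the kernel of $R_i/u_1R_i\to C/u_1C$ contains a non-zero series. For a generic change of coordinates, it does not vanish identically on the $u_i$-axis either. Then $C/(u_1,\ldots,u_{i-1})C$ has finite dimension over $K$, and $C$ is finite over $R_{i-1}$ by the division theorem.

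Second, on reaching $i=k$, the domain $C$ is a finite extension of the normal ring $R_k$. We take for $P_j$ the minimal polynomial of $u_j$ over $R_k$. Its discriminant $\delta_j$ is non-zero, and we multiply $D_k$ by all the $\delta_j$ before continuing. The later changes of coordinates involve only $u_2,\ldots,u_k$, so they preserve (Z3).
\end{proof}

\section{Finiteness of equivariant blow-Nash types} \label{secmain}

Let $T\subset\R^l$ be a semialgebraic set. A Nash family of invariant germs is a Nash function $f_t(x)$ on an open semialgebraic neighbourhood of $T\times\{0\}$ in $\R^l\times V$, such that $f_t$ is invariant and vanishes at $0$ for every $t\in T$.

\begin{theo} \label{main}
Let $(f_t)_{t\in T}$ be a Nash family of invariant germs, and let $X_1,\ldots,X_r$ be invariant semialgebraic subsets of $T\times V$. There is a finite partition of $T$ into connected Nash manifolds with the following property. For each point $t_0$ of a piece, there is an equivariant semialgebraic isotopy $\phi$ of $(V,0)$, parametrized by a neighbourhood of $t_0$ in this piece, such that
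$$f_t\circ\phi_t=f_{t_0},\qquad|\jac\phi_t|\asymp1,\qquad(t,\phi_t(x))\in X_i\Leftrightarrow(t_0,x)\in X_i.$$
In particular, the germs $f_t$ fall into finitely many $G$-blow-Nash equivalence classes.
\end{theo}

\begin{proof}
The set $T$ is a finite disjoint union of Nash manifolds, each Nash isomorphic to an open cube. By induction on the dimension, it is enough to treat an open cube $T$, and to prove the conclusion outside the zero set of a non-zero Nash function. If the family is identically zero, we replace it by $f_t(x)=|x|^2$.

Let $\mathcal N$ be the ring of Nash functions on $T$ and let $K$ be its fraction field. The Taylor expansion of $f_t$ in $x$ is a non-zero series $f\in K\langle x\rangle$, whose homogeneous components lie in $K\otimes A$. So there are formal series $F(u')$ and $b_j(u',x)$ over $K$ with
$$f(x)-F(u')=\sum_jb_j(u',x)\,(u_j-p_j(x)).$$
The nested Artin approximation theorem (\cite{Pop}) says that a formal solution of polynomial equations with algebraic coefficients, in which each unknown depends on a prescribed initial segment of the variables, can be approximated by an algebraic solution of the same kind. We can thus choose $F\in K\langle u'\rangle$, and $f=F\circ\pi$.

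Let $\mathcal P$ consist of $\mathcal P_0$ and of non-zero polynomials in $(t,u')$ whose signs describe the images of the $X_i$ in $T\times\R^{n-1}$. Lemma \ref{exist} gives a Zariski system for $(F,\mathcal P)$ over $K$.

The system, the series $F$ and the cofactors in (Z1)--(Z3) involve finitely many algebraic series. By the Artin--Mazur description of algebraic series, they are, up to constants, components of the solution $y(u)$ of a polynomial system $Q(u,y)=0$ over $K$, with $y(0)=0$ and $\det\partial_yQ(0,0)\neq0$. Choose a non-zero $a\in\mathcal N$ such that these constants, the coefficients of $Q$ and the inverse of this determinant lie in $\mathcal N[1/a]$. If $a(t_0)\neq0$, the implicit function theorem shows that our series are the expansions in $u$ of Nash germs at $(t_0,0)$. These germs depend on the same variables $u_i$ as the series and satisfy the same identities. They form a Nash Zariski system, and Proposition \ref{criterion} applies.

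Finally, the $G$-blow-Nash type of $f_t$ is locally constant on each piece, hence constant.
\end{proof}

\begin{theo} \label{model}
Let $f:(V,0)\to(\R,0)$ be an invariant analytic germ and let $m\geq1$. Then $f$ is $G$-arc-analytically equivalent to an invariant Nash germ with the same $m$-jet.
\end{theo}

\begin{proof}
We may assume $f\neq0$. Write $f=F\circ\pi$ with $F\in\R\{u'\}$, and take a Zariski system for $(F,\mathcal P_0)$ by Lemma \ref{exist}. We regard as unknowns the series $F$, the coefficients of the $F_i$ and $P_j$, and the cofactors in (Z1)--(Z3). These conditions, together with the vanishing of the generalized discriminants which precede those in (Z2), are polynomial equations in $u$ and the unknowns. They have a convergent solution $y(u)$, in which each component depends on a prescribed segment $u^i$. For the component $F$ we prescribe the whole of $u$.

By the nested Artin--P\l oski theorem (\cite{BPR}, Theorem 2.1), there are an algebraic solution $Y(u,z)$ and convergent series $z(u)$ vanishing at $0$, with $y(u)=Y(u,z(u))$ and the following property. A component of $Y$ with prescribed segment $u^i$ depends only on $u^i$ and on variables $z_\alpha$ for which $z_\alpha(u)$ depends only on $u^i$. Let $z^{(m)}$ be the Taylor polynomial of $z$ of order $m$, and put
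$$y_t(u):=Y\left(u,(1-t)z^{(m)}(u)+tz(u)\right).$$
This solution is analytic near $[0,1]\times\{0\}$ and respects the prescribed segments. Its $m$-jet does not depend on $t$. It is Nash for $t=0$ and equal to $y$ for $t=1$.

The component $\widetilde F(t,u)$ which deforms $F$ may depend on $u_1$, but it has the same $m$-jet as $F$. By the implicit function theorem, $u_1-\widetilde F(t,u)$ is a unit times $u_1-F(t,u')$, where $F(t,\cdot)$ again has this $m$-jet, is Nash for $t=0$ and equals $F$ for $t=1$.

The deformed $F_i$ are still Weierstrass polynomials, since the constant terms of their coefficients have not changed. The generalized discriminants in (Z2) remain non-zero, since they divide non-zero germs. So we have a Zariski system for the family $F(t,u')$ at every $t_0\in[0,1]$. By Proposition \ref{criterion}, the $G$-arc-analytic type of $F(t,\pi(x))$ is locally constant, hence constant.
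\end{proof}

\begin{cor}
The invariant analytic germs on $V$ form countably many $G$-arc-analytic equivalence classes, and the invariant Nash germs form countably many $G$-blow-Nash equivalence classes.
\end{cor}

\begin{proof}
As in the proof of Theorem \ref{main}, an invariant Nash germ is of the form $y_1\circ\pi$, where $y(u')$ solves a polynomial system $Q(u',y)=0$ with $y(0)=0$ and $\det\partial_yQ(0,0)\neq0$. Once the number of unknowns and the degree are fixed, these germs form a Nash family parametrized by the coefficients of $Q$. We conclude by Theorems \ref{main} and \ref{model}.
\end{proof}

For the trivial group, the next statement is the arc-wise analytic stratification theorem of \cite{PP}, which is their real form of the Whitney fibering conjecture.

\begin{theo} \label{strat}
Let $X_1,\ldots,X_r$ be invariant semialgebraic subsets of $V$. There is a finite stratification of $V$ by invariant Nash submanifolds, compatible with the $X_i$, with the following property. For each point $a$ of a stratum $S$, with stabilizer $H$, there are a ball $B$ with trivial action, a ball $W_0$ centered at $0$ in an $H$-module, and an equivariant semialgebraic homeomorphism $\Theta$ from $B\times(G\times_HW_0)$ onto a neighbourhood of $Ga$, such that
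\begin{enumerate}
\item $\Theta(t,\gamma(s))$ is analytic in $(t,s)$ for every analytic arc $\gamma$, and $\Theta^{-1}$ is arc-analytic,
\item $\Theta^{-1}(S)=B\times(G\times_H\{0\})$, and the inverse image of every stratum is the product of $B$ with a subset of $G\times_HW_0$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that the strata have been constructed outside a closed invariant semialgebraic set $Y$, starting with $Y=V$. Put $l=\dim\pi(Y)$. Outside a closed subset of smaller dimension, $\pi(Y)$ is a finite disjoint union of Nash cells $T$, open in $\pi(Y)$ and compatible with the $\pi(X_i)$ and with the orbit types.

Semialgebraic choices are generically Nash. Removing a further subset of smaller dimension, we may thus assume that $\pi$ has over $T$ a Nash section $\sigma$ with constant stabilizer $H$. Then $\pi^{-1}(T)$ is a Nash submanifold isomorphic to $T\times G/H$. In the same way, we may assume that its normal space at $\sigma(t)$ is the image of a fixed $H$-module $W$ under an equivariant isometry $\iota_t$, Nash in $t$. The map
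$$(t,[g,w])\mapsto g(\sigma(t)+\iota_t(w))$$
is a Nash isomorphism from a neighbourhood of the zero section of $T\times(G\times_HW)$ onto a neighbourhood of $\pi^{-1}(T)$. We may assume that the latter meets $Y$ only in $\pi^{-1}(T)$.

We apply Theorem \ref{main} to the $H$-module $W$, the function $|w|^2$ and the traces on $T\times W$ of the strata already constructed. For each open piece $T'$ of the resulting partition, we take $\pi^{-1}(T')$ as a new stratum, with
$$\Theta(t,[g,w]):=g(\sigma(t)+\iota_t(\phi_t(w))).$$
What remains of $Y$ is closed and its image under $\pi$ has dimension less than $l$, so the construction terminates. The frontier condition follows from 2 and the connectedness of the pieces $T'$.
\end{proof}

\section{Examples} \label{examples}

\begin{ex}
The invariant polynomials of degree at most $D$ vanishing at $0$ form a Nash family. They have therefore finitely many $G$-blow-Nash types. Take for instance $G=\mathbb Z/2\mathbb Z$, acting by $(x_1,x')\mapsto(-x_1,x')$. The invariant germs $F(x_1^2,x')$ correspond to functions on a manifold with boundary, as in \cite{Pri1} and \cite{Pri2}. The finiteness holds for all boundary singularities of bounded degree, whether they are simple, isolated or neither.
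\end{ex}

Definition \ref{defeq} makes sense for a non-compact group if one asks that $\phi(gv)=g\phi(v)$ whenever $v$ and $gv$ lie in a fixed neighbourhood of $0$. Theorem \ref{main} then fails, even for equivariant homeomorphisms.

\begin{ex} \label{noncompact}
Let $\R^*$ act on $\R^2\times\R^2$ by $\lambda\cdot(x,y)=(\lambda x,\lambda^{-1}y)$. For $0<\theta<\frac\pi2$, let $R_\theta$ be the rotation of angle $\theta$, and consider the invariant quartic
$$f_\theta(x,y)=\det(x,y)\,\det(R_\theta x,y).$$
These germs form a Nash family over an arc of the circle. Suppose that $f_\theta=f_{\theta'}\circ\phi$ for an equivariant homeomorphism germ $\phi$. We show that $\theta=\theta'$.

As $\lambda\to0$, the point $\lambda\cdot(x,0)$ tends to $0$, hence so does $\lambda\cdot\phi(x,0)$. So $\phi(x,0)=(a(x),0)$, where $a$ is continuous, injective and homogeneous of degree one. Similarly $\phi(0,y)=(0,b(y))$. The maps $a$ and $b$ induce homeomorphisms $\bar a$ and $\bar b$ of $\mathbb P^1(\R)$.

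Write $\phi(x,\lambda y)=(x_\lambda,y_\lambda)$, so that $\phi(\lambda x,y)=(\lambda x_\lambda,\lambda^{-1}y_\lambda)$. As $\lambda\to0$, we get $x_\lambda\to a(x)$ and $\lambda^{-1}y_\lambda\to b(y)$. Both quartics have degree two in $y$, so $f_{\theta'}(x_\lambda,\lambda^{-1}y_\lambda)=f_\theta(x,y)$. In the limit,
$$f_{\theta'}(a(x),b(y))=f_\theta(x,y).$$

The zero set of $f_\theta$ in $\mathbb P^1(\R)\times\mathbb P^1(\R)$ is the disjoint union of the graphs of the identity and of $R_\theta$. The homeomorphism $\bar a\times\bar b$ sends these two circles onto the corresponding circles for $\theta'$, in one order or the other. Hence $\bar a$ conjugates $R_\theta$ to $R_{\theta'}$ or to its inverse. Comparing rotation numbers, we find $\theta\equiv\pm\theta'$ modulo $\pi$, that is $\theta=\theta'$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AKLM} D. Alekseevsky, A. Kriegl, M. Losik, P. W. Michor, {\it Lifting smooth curves over invariants for representations of compact Lie groups}, Transform. Groups 5 (2000).

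\bibitem{BPR} M. Bilski, A. Parusi\'nski, G. Rond, {\it Local topological algebraicity of analytic function germs}, J. Algebraic Geom. 26 (2017).

\bibitem{Cam} J.-B. Campesato, {\it On a motivic invariant of the arc-analytic equivalence}, Ann. Inst. Fourier 67 (2017).

\bibitem{Fic1} G. Fichou, {\it Motivic invariants of arc-symmetric sets and blow-Nash equivalence}, Compos. Math. 141 (2005).

\bibitem{Fic2} G. Fichou, {\it Zeta functions and blow-Nash equivalence}, Ann. Polon. Math. 87 (2005).

\bibitem{KP} S. Koike, A. Parusi\'nski, {\it Motivic-type invariants of blow-analytic equivalence}, Ann. Inst. Fourier 53 (2003).

\bibitem{Kuo} T.-C. Kuo, {\it On classification of real singularities}, Invent. Math. 82 (1985).

\bibitem{Kur} K. Kurdyka, {\it Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. 282 (1988).

\bibitem{Laf} J.-P. Lafon, {\it S\'eries formelles alg\'ebriques}, C. R. Acad. Sci. Paris 260 (1965).

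\bibitem{Lu} D. Luna, {\it Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier 26 (1976).

\bibitem{Mos} T. Mostowski, {\it Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. 32 (1984).

\bibitem{Pal} R. S. Palais, {\it The classification of $G$-spaces}, Mem. Amer. Math. Soc. 36 (1960).

\bibitem{PS} D. H. Park, D. Y. Suh, {\it Equivariant semialgebraic local-triviality}, J. Korean Math. Soc. 44 (2007).

\bibitem{Par} A. Parusi\'nski, {\it Algebro-geometric equisingularity of Zariski}, arXiv:2010.08927.

\bibitem{PP} A. Parusi\'nski, L. P\u aunescu, {\it Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. 309 (2017).

\bibitem{PR} A. Parusi\'nski, A. Rainer, {\it Lifting differentiable curves from orbit spaces}, Transform. Groups 21 (2016).

\bibitem{Pop} D. Popescu, {\it General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).

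\bibitem{Pri1} F. Priziac, {\it Equivariant zeta functions for invariant Nash germs}, arXiv:1403.1020.

\bibitem{Pri2} F. Priziac, {\it On the equivariant blow-Nash classification of simple invariant Nash germs}, arXiv:1606.00303.

\bibitem{Pri3} F. Priziac, {\it Quotients of real algebraic sets and $\mathcal{AS}$-sets equipped with a linearizable compact group action}, arXiv:2607.05982.

\bibitem{Qad} Y. Qaddura, {\it A max filtering local stability theorem with application to weighted phase retrieval and cryo-EM}, arXiv:2403.14042.

\bibitem{Rai} A. Rainer, {\it Lifting quasianalytic mappings over invariants}, arXiv:1007.0836.

\bibitem{Sch} G. W. Schwarz, {\it Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES 51 (1980).

\end{thebibliography}

\end{document}
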